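\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathtt{M}}
\newcommand{\ME}{\mathtt{ME}}
\newcommand{\MEi}{\mathtt{ME}^{\infty}}
\newcommand{\LL}{\mathtt{L}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Pos}{\mathtt{Pos}_B}
\newcommand{\Con}{\mathtt{Con}_B}
\newcommand{\Univ}{\mathtt{Univ}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Cores}{\mathcal{K}}
\newcommand{\qu}{\exists^{\infty}}
\newcommand{\dqu}{\forall^{\infty}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\fin}{\mathrm{fin}}
\renewcommand{\phi}{\varphi}

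\title{A Short Proof of the Preservation Theorems for\\
Monadic Predicate Logic with the Infinity Quantifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Carreiro, Facchini, Venema and Zanasi studied four properties of sentences of
$\MEi$, monadic first-order logic with equality and the quantifier `there are
infinitely many': monotonicity, continuity, preservation under submodels and
invariance under quotients. They showed that each property is captured by a
syntactic fragment, through an effective translation, and is decidable.

We give a short, self-contained proof of these results and of their
counterparts for monadic first-order logic with and without equality. It needs
no games, no normal form theorem and no earlier decidability result. Three of
the translations are read off from a finite list of submodels, and the fourth
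is a direct recursion on formulas. The results for the two weaker logics then
follow, in all but one case, by erasing symbols from the translated sentence.
\end{abstract}

\section{Introduction}\label{sec:intro}

A preservation theorem says that a semantic property of a sentence can always
be made visible in its syntax. The classical examples are the
{\L}o\'s--Tarski theorem, on submodels and universal sentences, and Lyndon's
theorem, on monotone and positive sentences \cite{Hodges}. Their usual proofs
rely on compactness, which is lost when the quantifier $\qu$ (`there are
infinitely many') is added to the language.

When all predicates are monadic, there is a good theory nonetheless.
Satisfiability is decidable for monadic first-order logic without equality
($\M$) and with equality ($\ME$) \cite{Loewenheim,Behmann}, and also for the
extension $\MEi$ of $\ME$ by $\qu$ \cite{Mostowski,Slomson}. Carreiro,
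Facchini, Venema and Zanasi \cite{CFVZ18,CFVZ22} established four effective
preservation theorems for these logics, and applied them to automata for weak
monadic second-order logic \cite{CFVZ14,Weak}. The purpose of this paper is to
give those theorems a simpler proof.

\subsection*{Preservation results and proof outline}

The properties and fragments are listed in Table~\ref{tab}, where $B$ is a set
of predicate symbols. Their definitions are those of \cite{CFVZ18}, and are
recalled in the sections that treat them.

\begin{theorem}\label{t:main}
Let $\LL\in\{\M,\ME,\MEi\}$, and let $\PP$ and $\LL_\PP$ be the property and
the fragment in a row of Table~\ref{tab}. There is a computable map
$\phi\mapsto\phi^{\mathsf p}$ from $\LL$-sentences to $\LL_\PP$-sentences such
that the following are equivalent:
\begin{enumerate}
\itemsep 0pt
\item[(i)] $\phi$ has the property $\PP$;
\item[(ii)] $\phi$ is equivalent to some sentence of $\LL_\PP$;
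\item[(iii)] $\phi$ is equivalent to $\phi^{\mathsf p}$.
\end{enumerate}
Moreover, it is decidable whether an $\LL$-sentence has the property $\PP$.
\end{theorem}

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|c|}
\hline
$\PP$ & $\LL_\PP$ & For $\MEi$, $\phi^{\mathsf p}$ says that $\phi$ holds & Thm.\\
\hline\hline
Monotonicity in $B$ & $\Pos(\LL)$ & for some shrinking of $B$ & \ref{t:mono}\\
Continuity in $B$ & $\Con(\LL)$ & for some finite shrinking of $B$ & \ref{t:cont}\\
Preservation under submodels & $\Univ(\LL)$ & in every submodel & \ref{t:univ}\\
Invariance under quotients & $\M$ & in $\omega$ copies of the model & \ref{t:quot}\\
\hline
\end{tabular}
\caption{The four preservation theorems.}\label{tab}
\end{table}

The proof in \cite{CFVZ18} first develops Ehrenfeucht--Fra\"iss\'e games and a
normal form for each logic. It makes the normal forms effective by appealing to
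the decidability theorems above, and then translates them, logic by logic and
property by property.

We work with submodels instead. Elements of the same type can be swapped, so
every model has a \emph{core}: a submodel, from a fixed finite list, that
satisfies the same sentences in $k$ variables (Proposition~\ref{p:core}).
Decidability follows at once. The universal translation forbids the cores that
refute $\phi$. The positive and the continuous translation both come from one
description of a core (Proposition~\ref{p:delta}). The translation into $\M$
does not need cores at all (Proposition~\ref{p:bullet}). We treat the strongest
logic first and descend to the weaker ones by removing $\qu$ and equality
(Corollary~\ref{c:descent}). Only continuity in $\ME$ takes an additional
argument, which is again an application of Proposition~\ref{p:core}.

\subsection*{Earlier work}

Several ingredients are borrowed. That monadic sentences count only up to a
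threshold goes back to \cite{Loewenheim,Behmann,Mostowski}, and our proof of it
is a Tarski--Vaught argument. The sentences $\delta_\K$ of
Section~\ref{sec:mono} are variants of the positive basic formulas of
\cite{CFVZ18}. The recolouring used with them, the selection of disjuncts for
continuity, and the use of $\omega$ copies of a model also come from that
paper. Describing a universal class by forbidden submodels is Tarski's method
\cite{Tarski}; see \cite{PS} for recent work on expressing truth in submodels.
Our removal of equality adapts the exclusive reading of quantifiers
\cite{Hintikka,Wehmeier}. The characterisation of continuity in $\M$ and $\ME$
is due to van Benthem \cite{vB}. For $\ME$ we use the substitution from the
proof given in \cite{CFVZ18}, with an explicit bound in place of compactness.
What is offered here is the shorter route through these ingredients. None of
the cited results is assumed.

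\subsection*{Versions of the theorem}

Our comparisons are with the preprint \cite{CFVZ18}. It leaves the effective
translation for continuity in $\ME$ as a conjecture, and its universal
translation needs a repair (Remark~\ref{r:repair}). The journal version
\cite{CFVZ22}, of which we have seen only the abstract, announces the
translations for all three logics. We prove this full statement and claim no
case of it as new.

\section{Basics}

Let $A$ be a finite set of monadic predicate symbols, called \emph{names}, and
let $B\subseteq A$. All algorithms below are uniform in $A$ and $B$.

\begin{definition}
A \emph{model} $\D=(D,V)$ consists of a possibly empty set $D$ and a valuation
$V:A\to\wp(D)$. A \emph{type} is a subset of $A$, and the type of $d\in D$ is
$\{a\in A\mid d\in V(a)\}$. We write $|S|_\D$ for the number of elements of
type $S$, and call $S$ \emph{finite} or \emph{infinite in} $\D$ accordingly.

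A \emph{homomorphism} is a map that preserves the type of each element. A model
$\E$ with domain $E\subseteq D$ is a \emph{submodel} of $\D$ if the inclusion
is a homomorphism. A \emph{quotient} of $\D$ is the target of a surjective
homomorphism from $\D$.
\end{definition}

\begin{definition}
The formulas of $\MEi$ are generated by
\[
\phi::=\top\mid\bot\mid a(x)\mid\neg a(x)\mid x\approx y\mid x\not\approx y
\mid\phi\land\phi\mid\phi\lor\phi\mid Qx.\phi,
\]
where $a\in A$ and $Q\in\{\exists,\forall,\qu,\dqu\}$. The quantifier $\dqu$
means `for all but finitely many'. Omitting $\qu$ and $\dqu$ gives $\ME$, and
also omitting $\approx$ and $\not\approx$ gives $\M$. A formula is
\emph{$B$-free} if no name from $B$ occurs in it. For $k\geq1$, a
\emph{$k$-variable} formula is one in which at most $k$ distinct variables
occur. We abbreviate
\[
\W x.(\phi,\psi):=\forall x.(\phi\lor\psi)\land\dqu x.\psi .
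\]
\end{definition}

Negations of compound formulas are understood to be pushed to the atoms, and
$\bigwedge\varnothing=\top$, $\bigvee\varnothing=\bot$. In $\D\models\psi(\bar
c)$ the parameters $\bar c$ interpret the free variables of $\psi$. Other
variables need no values, so the usual truth definition also covers the empty
model. There, as in \cite{CFVZ18}, $Qx.\psi$ is true exactly when $Q$ is
$\forall$ or $\dqu$. We write $\phi\equiv\psi$ if the sentences $\phi$ and
$\psi$ have the same models.

\begin{fact}\label{f:hom}
Let $f:\D\to\D'$ be a surjective homomorphism. Then $\D\models\psi(\bar c)$ iff
$\D'\models\psi(f\bar c)$, for every $\psi\in\M$. If $f$ is bijective, this
holds for every $\psi\in\MEi$.
\end{fact}

\begin{proof}
By induction on $\psi$. Preservation of types handles $a(x)$ and $\neg a(x)$,
surjectivity handles $\exists$ and $\forall$, and bijectivity handles equality,
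$\qu$ and $\dqu$.
\end{proof}

Taking $f$ to be a transposition, we get, for $\psi\in\MEi$ and any two
elements $d,e$ of the same type that do not occur in $\bar c$,
\begin{equation}\label{eq:swap}
\D\models\psi(d,\bar c)\quad\text{iff}\quad\D\models\psi(e,\bar c).
\end{equation}

\begin{definition}
A fragment $\LL_\PP$ of $\LL$ \emph{effectively characterises} $\PP$ if every
sentence of $\LL_\PP$ has $\PP$, and there is a computable map
$\phi\mapsto\phi^{\mathsf p}$ from $\LL$-sentences to $\LL_\PP$-sentences such
that $\phi\equiv\phi^{\mathsf p}$ whenever $\phi$ has $\PP$.
\end{definition}

Our four properties respect $\equiv$. An effective characterisation therefore
makes conditions (i)--(iii) of Theorem~\ref{t:main} equivalent, and (iii) is
decidable by Corollary~\ref{c:dec} below. So Theorem~\ref{t:main} will follow
from the four theorems named in Table~\ref{tab}.

\section{Cores and erasures}

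This section provides the two tools of the proof: one passes to a smaller
model, the other to a smaller language.

\subsection{Cores for $\MEi$}

\begin{definition}
Let $k\geq1$ and let $\E$ be a submodel of $\D$. We write $\E\preceq_k\D$ if
\begin{enumerate}
\itemsep 0pt
\item[(a)] every element of $D\setminus E$ has a type $S$ with $|S|_\E\geq k$, and
\item[(b)] every type that is infinite in $\D$ is infinite in $\E$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:core}
If $\E\preceq_k\D$, then $\E$ and $\D$ satisfy the same $k$-variable sentences
of $\MEi$. For sentences of $\ME$, condition (a) alone suffices.
\end{proposition}

\begin{proof}
We show by induction that a $k$-variable formula with parameters in $E$ has the
same truth value in both models. The only case that needs an argument is
$Qx.\psi(x,\bar c)$, where $\bar c$ has fewer than $k$ entries. Let $X\subseteq
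D$ consist of the elements satisfying $\psi(x,\bar c)$ if $Q$ is $\exists$ or
$\qu$, and of those refuting it otherwise. By induction, the corresponding set
for $\E$ is $X\cap E$. It is thus enough to prove from (a) that $X\cap E$ is
non-empty if $X$ is, and from (b) that it is infinite if $X$ is.

Suppose $d\in X\setminus E$. By (a), some $e\in E$ outside $\bar c$ has the
type of $d$, and $e\in X$ by \eqref{eq:swap}. Suppose $X$ is infinite. There
are finitely many types, so $X$ has an element outside $\bar c$ whose type is
infinite in $\D$. By \eqref{eq:swap}, all elements of that type outside $\bar
c$ are in $X$, and by (b) infinitely many of them are in $E$.
\end{proof}

\begin{definition}
A \emph{$k$-core} is a model $\K$ with $|S|_\K\in\{0,\dots,k,\omega\}$ for
every type $S$. It is a $k$-core \emph{of} $\D$ if also $\K\preceq_k\D$. We let
$\Cores_k$ contain one $k$-core for each of the finitely many functions
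$\wp(A)\to\{0,\dots,k,\omega\}$, so one from each isomorphism class.
\end{definition}

Every model $\D$ has a $k$-core: keep $\omega$ elements of each infinite type,
and $\min(k,|S|_\D)$ elements of each finite type $S$.

\begin{corollary}\label{c:dec}
Truth of $\MEi$-sentences in a given core is decidable, and so is equivalence
of $\MEi$-sentences.
\end{corollary}

\begin{proof}
Evaluate formulas recursively. By \eqref{eq:swap}, for $Qx.\psi(x,\bar c)$ it
suffices to test $\psi$ on the entries of $\bar c$ and on one further element
of each type that has one. For $\qu$ and $\dqu$, only the further elements of
infinite type matter. By Proposition~\ref{p:core}, two $k$-variable sentences
are equivalent iff they agree on the finite set $\Cores_k$.
\end{proof}

\subsection{From $\MEi$ to $\ME$ and $\M$}

\begin{definition}
For $\chi\in\MEi$, the formula $\chi^{\fin}\in\ME$ is obtained by replacing
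each subformula $\qu x.\psi$ by $\bot$ and each subformula $\dqu x.\psi$ by
$\top$.

The formula $\chi^\bullet\in\M$ is defined by recursion on the size of $\chi$.
We let $(x\approx y)^\bullet$ be $\top$ if $x$ and $y$ are the same variable
and $\bot$ otherwise, and we let $(x\not\approx y)^\bullet$ be the opposite.
The operation fixes $\top,\bot,a(x),\neg a(x)$ and commutes with $\land,\lor$.
Finally,
\begin{align*}
(\exists x.\psi)^\bullet&:=(\exists x.\psi^\bullet)\lor
   \textstyle\bigvee_y(\psi[y/x])^\bullet,
&(\qu x.\psi)^\bullet&:=\exists x.\psi^\bullet,\\
(\forall x.\psi)^\bullet&:=(\forall x.\psi^\bullet)\land
   \textstyle\bigwedge_y(\psi[y/x])^\bullet,
&(\dqu x.\psi)^\bullet&:=\forall x.\psi^\bullet.
\end{align*}
Here $y$ ranges over the free variables of $\psi$ other than $x$, and
$\psi[y/x]$ is the capture-avoiding substitution of $y$ for $x$.
\end{definition}

Let $\D\times\omega$ be the model on $D\times\omega$ in which $(d,i)$ has the
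type of $d$. The projection $\pi:\D\times\omega\to\D$ is a surjective
homomorphism.

\begin{proposition}\label{p:bullet}
For every $\MEi$-sentence $\chi$, we have $\D\models\chi^\bullet$ iff
$\D\times\omega\models\chi$.
\end{proposition}

\begin{proof}
We prove by induction on size that $\D\times\omega\models\chi(\bar c)$ iff
$\D\models\chi^\bullet(\pi\bar c)$, for every formula $\chi$ and every tuple
$\bar c$ of \emph{pairwise distinct} parameters. The atomic and Boolean cases
are immediate. Let $\chi=Qx.\psi$, with $\bar c$ interpreting exactly its free
variables. By induction, the parameter interpreting $y$ satisfies $\psi(x,\bar
c)$ iff $(\psi[y/x])^\bullet$ holds of $\pi\bar c$, and an element $e$ outside
$\bar c$ satisfies $\psi(x,\bar c)$ iff $\pi e$ satisfies
$\psi^\bullet(x,\pi\bar c)$. The four quantifier clauses follow, because $\bar
c$ is finite and every $d\in D$ is the projection of infinitely many elements
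outside $\bar c$.
\end{proof}

\begin{corollary}\label{c:descent}
Let $\chi$ be an $\MEi$-sentence and let $\chi\equiv\phi$. If $\phi\in\ME$,
then $\phi\equiv\chi^{\fin}$. If $\phi\in\M$, then $\phi\equiv\chi^\bullet$.
\end{corollary}

\begin{proof}
In the first case $\phi$ and $\chi^{\fin}$ are $\ME$-sentences that agree on
finite models. For every $k$, each model has a finite submodel satisfying (a):
keep $\min(k,|S|_\D)$ elements of each type $S$. So they agree on all models,
by Proposition~\ref{p:core}. In the second case $\D\models\phi$ iff
$\D\times\omega\models\phi$ by Fact~\ref{f:hom}, and Proposition~\ref{p:bullet}
applies.
\end{proof}

From now on, $\LL$ is any of the three logics. When a sentence $\phi$ is to be
translated, $k\geq1$ is least such that $\phi$ is a $k$-variable sentence.

\section{Monotonicity}\label{sec:mono}

\begin{definition}
For valuations $U,V$ on $D$, write $U\leq_BV$ if $U(b)\subseteq V(b)$ for $b\in
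B$ and $U(a)=V(a)$ for $a\notin B$. A formula $\phi$ is \emph{monotone in $B$}
if $(D,U)\models\phi(\bar c)$ and $U\leq_BV$ always imply
$(D,V)\models\phi(\bar c)$. The fragment $\Pos(\LL)$ consists of the
$\LL$-formulas with no subformula $\neg b(x)$, $b\in B$.
\end{definition}

\begin{theorem}\label{t:mono}
The fragment $\Pos(\LL)$ effectively characterises monotonicity in $B$.
\end{theorem}

\begin{proposition}\label{p:pos}
Every formula of $\Pos(\LL)$ is monotone in $B$.
\end{proposition}

\begin{proof}
The permitted literals are monotone in $B$. The two connectives and the four
quantifiers stay true when their arguments become true more often.
\end{proof}

For the converse we describe a core positively. For a type $S$, put
\[
\tau^B_S(x):=\bigwedge_{a\in S}a(x)\land
\bigwedge_{a\in A\setminus(S\cup B)}\neg a(x).
\]
This says that the type of $x$ can be turned into $S$ by deleting names in $B$.

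\begin{definition}
Let $\K\in\Cores_k$. Let $\Sigma$ be the set of its infinite types, and let
$\Pi\supseteq\Sigma$ be the set of types $S$ with $|S|_\K\geq k$. Enumerate the
elements of $\K$ whose type is finite, and let $T_1,\dots,T_n$ be their types.
Define
\begin{align*}
\delta_\K:=\bigwedge_{S\in\Sigma}\qu z.\tau^B_S(z)\ \land\
\exists x_1\dots x_n.\Big(&\bigwedge_{i<j}x_i\not\approx x_j\land
   \bigwedge_i\tau^B_{T_i}(x_i)\\
&\land\W z.\big(\bigvee_iz\approx x_i\lor\bigvee_{S\in\Pi}\tau^B_S(z),\
   \bigvee_{S\in\Sigma}\tau^B_S(z)\big)\Big).
\end{align*}
\end{definition}

\begin{proposition}\label{p:delta}
We have $(D,V)\models\delta_\K$ iff, for some $U\leq_BV$, the model $(D,U)$ has
a $k$-core isomorphic to $\K$.
\end{proposition}

\begin{proof}
Suppose $\K\preceq_k(D,U)$, and interpret $x_1,\dots,x_n$ by the enumerated
elements of $\K$. Every other element of $(D,U)$ has its type in $\Pi$ by (a),
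and the infinite types of $(D,U)$ are exactly those in $\Sigma$ by (b). Hence
$\delta_\K$ holds in $(D,U)$, and so in $(D,V)$ by Proposition~\ref{p:pos}.

Conversely, let $\delta_\K$ hold in $(D,V)$ with witnesses $d_1,\dots,d_n$. For
$S\in\Sigma$ choose pairwise disjoint, countably infinite sets $D_S$ that avoid
the $d_i$ and consist of elements satisfying $\tau^B_S$. To do so, go through
$\Sigma$ cyclically and take an unused element at each turn. Define $U$ by
assigning new types. Give $d_i$ the type $T_i$, and give the elements of $D_S$
the type $S$. Give every remaining element a type $S\in\Pi$ such that it
satisfies $\tau^B_S$, choosing $S\in\Sigma$ whenever possible. The
$\W$-conjunct ensures that such a type exists, and that only finitely many
elements get a type outside $\Sigma$. Thus $U\leq_BV$, and the $d_i$ together
with the $D_S$ form a copy of $\K$ satisfying (a) and (b) in $(D,U)$.
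\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mono}]
In view of Proposition~\ref{p:pos}, only the translation is missing. The
sentence
\[
\phi^\oslash:=\bigvee\{\delta_\K\mid\K\in\Cores_k,\ \K\models\phi\}
\]
lies in $\Pos(\MEi)$ and is computable by Corollary~\ref{c:dec}. Every model
has a $k$-core, so Propositions~\ref{p:core} and~\ref{p:delta} give
\[
(D,V)\models\phi^\oslash\quad\text{iff}\quad
(D,U)\models\phi\text{ for some }U\leq_BV.
\]
Hence $\phi\equiv\phi^\oslash$ if $\phi$ is monotone in $B$. For $\ME$ and $\M$
use $(\phi^\oslash)^{\fin}$ and $(\phi^\oslash)^\bullet$, respectively. Neither
operation introduces a literal $\neg b(x)$, and Corollary~\ref{c:descent}
applies.
\end{proof}

\begin{remark}
Naming one extra witness for each $S\in\Sigma$ does not change the meaning of
$\delta_\K$, and gives a positive basic formula in the sense of \cite{CFVZ18}.
The case $B=\varnothing$ therefore yields the normal form theorem of that paper
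for $\MEi$ as a by-product.
\end{remark}

\section{Continuity}

\begin{definition}
Write $U\leq^\omega_BV$ if $U\leq_BV$ and $U(b)$ is finite for all $b\in B$. A
formula $\phi$ is \emph{continuous in $B$} if it is monotone in $B$ and,
whenever $(D,V)\models\phi(\bar c)$, also $(D,U)\models\phi(\bar c)$ for some
$U\leq^\omega_BV$. The fragment $\Con(\LL)$ is generated by
\[
\phi::=\psi\mid b(x)\mid\phi\land\phi\mid\phi\lor\phi\mid\exists x.\phi
\mid\W x.(\phi,\psi),
\]
where $b\in B$ and $\psi\in\LL$ is $B$-free. The last clause is present only
for $\LL=\MEi$.
\end{definition}

\begin{theorem}\label{t:cont}
The fragment $\Con(\LL)$ effectively characterises continuity in $B$.
\end{theorem}

For $F\subseteq D$, let $V_F$ be obtained from $V$ by replacing $V(b)$ with
$V(b)\cap F$, for all $b\in B$. Call $F$ a \emph{support} of $\phi(\bar c)$ in
$(D,V)$ if $(D,V_F)\models\phi(\bar c)$. If $\phi$ is monotone in $B$, then
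supersets of supports are supports, and $\phi$ is continuous in $B$ iff
$\phi(\bar c)$ has a finite support whenever it is true.

\begin{proposition}\label{p:con}
Every formula of $\Con(\LL)$ is continuous in $B$.
\end{proposition}

\begin{proof}
Monotonicity follows from Proposition~\ref{p:pos}. We find finite supports of
true formulas by induction. For a $B$-free formula take $\varnothing$, and for
$b(c)$ take $\{c\}$. For $\lor$ and $\exists$ take a support of a true disjunct
or instance, and for $\land$ take the union of two supports. If $\W
x.(\phi,\psi)$ is true, then finitely many elements $d$ refute $\psi$, and each
of them satisfies $\phi$. As $\psi$ is $B$-free, the union of finite supports
of these instances $\phi(d,\bar c)$ is a support.
\end{proof}

It remains to supply the translations.

\subsection{Continuous fragments of $\MEi$ and $\M$}

\begin{proof}[Proof of Theorem~\ref{t:cont} for $\MEi$ and $\M$]
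Put
\[
\phi^\ominus:=\bigvee\{\delta_\K\mid\K\in\Cores_k,\ \K\models\phi,\
\text{no infinite type of $\K$ meets $B$}\}.
\]
If $S\cap B=\varnothing$ then $\tau^B_S$ is $B$-free. So in each disjunct the
$\qu$-conjuncts and the second argument of $\W$ are $B$-free, whence
$\phi^\ominus\in\Con(\MEi)$. A model has the same infinite types as its cores,
so Propositions~\ref{p:core} and~\ref{p:delta} give
\[
(D,V)\models\phi^\ominus\quad\text{iff}\quad
(D,U)\models\phi\text{ for some }U\leq^\omega_BV.
\]
Hence $\phi\equiv\phi^\ominus$ if $\phi$ is continuous in $B$.

For $\M$ use $(\phi^\ominus)^\bullet$ and Corollary~\ref{c:descent}. The
operation $(\cdot)^\bullet$ sends $\W x.(\chi,\psi)$ to
\[
\forall x.(\chi^\bullet\lor\psi^\bullet)\ \land\
\textstyle\bigwedge_y((\chi\lor\psi)[y/x])^\bullet\ \land\
\forall x.\psi^\bullet .
\]
The first conjunct is implied by the last, and we omit it. With this
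convention $(\cdot)^\bullet$ maps $\Con(\MEi)$ into $\Con(\M)$, by induction on
size: it keeps $B$-free formulas $B$-free, and in the other clauses it uses
only $\land$, $\lor$, $\exists$ and the $B$-free formula $\forall
x.\psi^\bullet$.
\end{proof}

\subsection{Continuous fragment of $\ME$}

The operation $(\cdot)^{\fin}$ does not help here, since it turns $\W$ into an
ordinary universal quantifier. We bound the supports instead.

\begin{proposition}\label{p:bound}
Let $\phi$ be a $k$-variable $\ME$-sentence that is continuous in $B$. In each
of its models, $\phi$ has a support of size at most $N:=2k\cdot2^{|A|}$.
\end{proposition}

\begin{proof}
Let $F$ be a minimal finite support in $(D,V)$, and put $\D:=(D,V_F)$. By
minimality, the $\D$-type of each element of $F$ meets $B$. If $|F|>N$, there
is thus a type $S$ meeting $B$ with $|S|_\D\geq2k$. Let $X\subseteq F$ consist
of $k$ elements of this type, and put $\D':=(D,V_{F\setminus X})$. We show that
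$\D'\models\phi$, contradicting minimality.

Add infinitely many new elements of type $S$ to $\D$. By
Proposition~\ref{p:core}, $\phi$ remains true, so it has a finite support,
which we may take to contain $F$. Delete the names in $B$ outside this support.
We obtain a model $\E\models\phi$ that consists of $\D$, finitely many new
elements of type $S$, and infinitely many new elements of type $S\setminus B$.
Now $\D'$ embeds in $\E$: send $X$ to new elements of type $S\setminus B$ and
fix everything else. The elements outside the image have type $S$ or
$S\setminus B$, and $\D'$ has at least $k$ elements of each of these types. So
(a) holds, and $\D'\models\phi$ by Proposition~\ref{p:core}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cont} for $\ME$]
Translate $\phi$ into
\[
\bigvee_{m\leq N}\ \bigvee_{B_1,\dots,B_m\subseteq B}\ \exists x_1\dots x_m.
\Big(\bigwedge_{i}\bigwedge_{b\in B_i}b(x_i)\ \land\ \phi_{B_1,\dots,B_m}\Big),
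\]
where the $x_i$ are fresh and $\phi_{B_1,\dots,B_m}$ results from $\phi$ by
replacing each atom $b(z)$, $b\in B$, with $\bigvee\{z\approx x_i\mid b\in
B_i\}$. This last formula is $B$-free, so the translation lies in $\Con(\ME)$.
It is true in $(D,V)$ iff $(D,U)\models\phi$ for some $U\leq_BV$ with
$|\bigcup_{b\in B}U(b)|\leq N$. If $\phi$ is continuous in $B$, this is
equivalent to $(D,V)\models\phi$, by monotonicity and
Proposition~\ref{p:bound}.
\end{proof}

\section{Submodels and quotients}

\begin{definition}
A sentence is \emph{preserved under submodels} if it is true in all submodels
of its models. It is \emph{invariant under quotients} if it has the same truth
value in any model and in each quotient of that model. The fragment
$\Univ(\LL)$ consists of the $\LL$-formulas in which neither $\exists$ nor
$\qu$ occurs.
\end{definition}

\subsection{Preservation under submodels}

\begin{theorem}\label{t:univ}
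The fragment $\Univ(\LL)$ effectively characterises preservation under
submodels.
\end{theorem}

\begin{proof}
Let $\E$ be a submodel of $\D$. By induction, a universal formula with
parameters in $E$ that is true in $\D$ is true in $\E$. Indeed, for $\forall
x.\psi$ and $\dqu x.\psi$, each element refuting $\psi$ in $\E$ also refutes it
in $\D$.

For the translation, let $\tau_S:=\tau^\varnothing_S$, which says that an
element has type $S$. For $n\leq\omega$, the condition $|S|_\D<n$ is expressed
by the universal sentence
\[
\lambda_{S,n}:=
\begin{cases}
\forall x_1\dots x_n.\big(\bigvee_{i<j}x_i\approx x_j\lor
   \bigvee_i\neg\tau_S(x_i)\big)&\text{if }n<\omega,\\
\dqu x.\neg\tau_S(x)&\text{if }n=\omega.
\end{cases}
\]
In particular $\lambda_{S,0}=\bot$. A core $\K$ embeds in $\D$ iff
$|S|_\K\leq|S|_\D$ for all $S$. So the computable universal sentence
\[
\phi^\otimes:=\bigwedge_{\K\in\Cores_k,\ \K\not\models\phi}\ \
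\bigvee_{S\subseteq A}\lambda_{S,|S|_\K}
\]
holds in $\D$ iff no $k$-core refuting $\phi$ embeds in $\D$. Any submodel
refuting $\phi$ contains such a core, by Proposition~\ref{p:core}. Therefore
$\D\models\phi^\otimes$ iff all submodels of $\D$ satisfy $\phi$, and
$\phi\equiv\phi^\otimes$ if $\phi$ is preserved under submodels. For $\ME$ and
$\M$ use $(\phi^\otimes)^{\fin}$ and $(\phi^\otimes)^\bullet$, which are again
universal, and apply Corollary~\ref{c:descent}.
\end{proof}

\begin{remark}\label{r:repair}
The finite bounds $\lambda_{S,n}$ are needed. The universal translations in the
preprint \cite{CFVZ18} only restrict which types occur and which occur
infinitely often, so they cannot tell a one-element model from a two-element
model of the same type. They therefore fail on $\forall x\forall y.\,x\approx
y$, although this sentence is preserved under submodels.
\end{remark}

\subsection{Invariance under quotients}

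\begin{theorem}\label{t:quot}
The fragment $\M$ of $\LL$ effectively characterises invariance under
quotients.
\end{theorem}

\begin{proof}
Sentences of $\M$ are invariant by Fact~\ref{f:hom}. If $\phi$ is invariant,
then $\D\models\phi$ iff $\D\times\omega\models\phi$, since $\D$ is a quotient
of $\D\times\omega$. So $\phi\equiv\phi^\bullet$ by Proposition~\ref{p:bullet}.
\end{proof}

This completes the proof of Theorem~\ref{t:main}. We have seen along the way
that $(\cdot)^\bullet$ respects the positive and the continuous fragments. So
the refinement that \cite{CFVZ18} requires for automata needs no separate
translation.

\begin{corollary}
The translation $(\cdot)^\bullet$ of Theorem~\ref{t:quot} maps $\Pos(\LL)$ into
$\Pos(\M)$ and $\Con(\LL)$ into $\Con(\M)$, for every $B\subseteq A$.
\end{corollary}

\end{document}
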